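\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}

\title{Uniform phase-integral quantization for charmonium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines the error term of the phase-integral quantization
condition for the Coulomb plus linear potential. The usual condition is
found to saturate: at every fixed order, and for non-vanishing Coulomb
coupling, the error in the $s$-th level decays exactly like $s^{-2/3}$.
The obstruction is removed by one explicit term, built from a Gamma
function and from complementary elliptic integrals. The corrected
condition of order $2N+1$ is proved to hold up to
$[C(N+1)/n]^{2N+1}\log n$, where $n\geq C(N+1)$ is the principal quantum
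number and $C$ is an absolute constant. Truncation at an order
proportional to $n$ gives therefore an exponentially small error,
uniformly in the Coulomb coupling and in the angular momentum.
\end{abstract}

\section{Introduction}
\label{sect:1}

An approximation becomes a quantitative tool only when one knows what it
leaves out. The non-relativistic model of charmonium \cite{Eichten} is a
case in point. In dimensionless variables, its radial equation reads
\begin{equation}
\psi''+\left[A-z+\frac{B}{z}-\frac{l(l+1)}{z^{2}}\right]\psi=0,
\qquad B\geq 0,\quad l\geq 0 .
\label{schr}
\end{equation}
Bound states behave as $z^{l+1}$ at the origin and have energies
$A_{0}<A_{1}<\dots$. The phase-integral method \cite{FF} approximates
$A_{s}$ by the root of
\begin{equation}
\sum_{j=0}^{N}L^{(2j+1)}=\left(s+\frac12\right)\pi ,
\label{usual}
\end{equation}
whose terms were expressed through elliptic integrals in Ref.~\cite{TL}.
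Esposito and Santorelli \cite{ES} evaluated $L^{(3)}$ anew, found a term
depending on a base point $u_{0}$, and showed how to choose $u_{0}$ so
that it vanishes. They left open both the higher orders and the size of
the error in Eq.~(\ref{usual}).

Much is known about related questions. Error bounds for Liouville--Green
solutions are classical \cite{Olver}. For power potentials without
Coulomb term, the first-order condition is proved in Ref.~\cite{DM} in two
separate regimes, fixed $l$ and large $l$, while Ref.~\cite{VT} computes
and fits the defect of related rules numerically. Integral equations for
the resummed periods of Eq.~(\ref{schr}) are derived and tested in
Ref.~\cite{IS}. Closest to our work is the comparison with Bessel or
Coulomb functions when turning points approach a pole. Phase-integral
formulas of this kind are due to Fr\"oman, Fr\"oman and Linnaeus
\cite{FFL}, and error bounds for one turning point are given in
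Refs.~\cite{BD,Dunster}. The all-order reduction to Whittaker's equation,
and the related Stirling series, are studied in Refs.~\cite{KKKT,KT}.
Thus neither the comparison technique nor the occurrence of a Gamma
function is new. We have not found in the literature, however, an error
estimate which holds at all orders and uniformly in $s$, $l$ and $B$, nor
the exact rate at which Eq.~(\ref{usual}) fails. Our aim is to obtain both.

For this purpose, Sec.~\ref{sect:2} outlines the method, and
Sec.~\ref{sect:3} evaluates the integrals and states the main result,
Eq.~(\ref{main}). Its proof occupies Secs.~\ref{sect:4}--\ref{sect:6}.
Highly excited states are studied in Sec.~\ref{sect:7}, concluding remarks
are made in Sec.~\ref{sect:8}, and two technical steps are carried out in
the Appendices.

\section{The phase-integral method}
\label{sect:2}

We allow $l$ to be real, and set $\lambda=l+\frac12$ and
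$\theta=z\,\dd/\dd z$. Langer's substitution $\psi=z^{1/2}\phi$
\cite{Langer} turns Eq.~(\ref{schr}) into
\begin{equation}
\theta^{2}\phi=U\phi,\qquad
U=z^{3}-Az^{2}-Bz+\lambda^{2}=-z^{2}Q^{2},
\end{equation}
where $Q$ is the base function of Refs.~\cite{TL,ES}. A bound state obeys
$\int_{0}^{\infty}(|\theta\phi|^{2}+U|\phi|^{2})\dd z/z=0$. Hence $U$ is
negative somewhere on the positive half-line, and has zeros
$x_{0}<0<x_{1}<x_{2}$. On defining
\begin{equation}
t=\frac{z}{x_{2}},\qquad h=\frac{1}{x_{2}\sqrt{x_{2}-x_{0}}},\qquad
\sigma=\frac{x_{1}}{x_{2}},\qquad \tau=\frac{x_{2}}{x_{2}-x_{0}},
\end{equation}
one finds
\begin{equation}
h^{2}\theta^{2}\phi=V\phi,\qquad V=(\sigma-t)(1-t)(1-\tau+\tau t).
\label{scaled}
\end{equation}
Here $V(0)=\mu^{2}$, with $\mu=h\lambda\leq1$. The condition $l\geq0$
becomes $h\leq2\mu$. The condition $B\geq0$ becomes $V'(0)\leq0$, so that
$(\sigma,\tau)$ lies in the compact set
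\begin{equation}
{\cal P}=\{(\sigma,\tau)\in[0,1]^{2}:\ \sigma\tau\leq(1+\sigma)(1-\tau)\}.
\end{equation}
We regard $\sigma,\tau,h$ as independent parameters, and $\phi$ denotes
hereafter the solution behaving as $t^{\lambda}$ at the origin.

The function $y=h\theta\phi/\phi$ solves the Riccati equation
\begin{equation}
h\theta y+y^{2}=V,
\label{ric}
\end{equation}
whose formal solution $\sum_{k}h^{k}y_{k}$ is given by
\begin{equation}
y_{0}=p=\sqrt V,\qquad
2p\,y_{k}=-\theta y_{k-1}-\sum_{i=1}^{k-1}y_{i}y_{k-i}.
\label{rec}
\end{equation}
We take $p(0)=\mu$ and continue $p$ through the upper half-plane. Then
$Q=ip/(hz)$ is positive on the upper side of $(x_{1},x_{2})$. By
induction, $y_{k}$ is $p^{1-k}$ times a polynomial in the ratios
$\theta^{i}V/V$, and $y_{k}(0)=0$ for $k\geq1$. The odd part of
Eq.~(\ref{ric}) gives
\begin{equation}
\sum_{j}h^{2j+1}y_{2j+1}=-\frac h2\,\theta\log\sum_{j}h^{2j}y_{2j}.
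\label{odd}
\end{equation}
Thus the formal solution is $\psi=q^{-1/2}\exp(-i\int q\,\dd z)$, with the
usual phase integrand $q=Q\sum_{j}Y_{2j}$, $Y_{2j}=h^{2j}y_{2j}/p$. The
terms of Eq.~(\ref{usual}) are
\begin{equation}
L^{(2j+1)}=\frac12\oint_{\cal C}QY_{2j}\,\dd z
=h^{2j-1}\hat L_{j}(\sigma,\tau),
\end{equation}
where ${\cal C}$ encloses $[x_{1},x_{2}]$ clockwise. For $j\geq1$ the
integrand is regular at $0$ and integrable at infinity. We can therefore
open ${\cal C}$ onto the ray $\gamma=\{\arg t=3\pi/4\}$ and its mirror
image, which give complex conjugate contributions, and we obtain
\begin{equation}
\hat L_{0}=\int_{\sigma}^{1}|p|\,\frac{\dd t}{t}\leq2,\qquad
\hat L_{j}=-\im\int_{\gamma}y_{2j}\,\frac{\dd t}{t}\quad(j\geq1).
\label{Lray}
\end{equation}
This ray is chosen because $t^{2}$ is imaginary on it. Throughout
${\cal P}$ one has therefore
\begin{equation}
\re V=\mu^{2}+\frac{|V'(0)|\,|t|+\tau|t|^{3}}{\sqrt2}\geq\mu^{2},
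\qquad t\in\gamma .
\label{pos}
\end{equation}

\section{The $L^{(i)}$ integrals and their correction}
\label{sect:3}

Following Refs.~\cite{TL,ES}, we set $d^{2}=x_{2}-x_{0}$,
$m=(x_{2}-x_{1})/d^{2}$, $\alpha^{2}=1-\sigma$ and
$z=x_{2}-(x_{2}-x_{1})\,{\rm sn}^{2}u$. We denote by $K,E$ the complete
elliptic integrals with parameter $m$, and by $K',E'$ those with parameter
$1-m$. For $j\geq1$ one has $QY_{2j}\dd z=I_{j}(u)\dd u$, where
$I_{j}=2zQ^{2}Y_{2j}/d$ is rational in ${\rm sn}^{2}u$. Its poles lie at
half-periods, about which it is even, so that all residues vanish. Hence
$I_{j}=a_{j}+c_{j}\,{\rm dn}^{2}u$ up to the derivative of an elliptic
function with periods $2K$ and $2iK'$, and
\begin{equation}
L^{(2j+1)}=\frac12\int_{u_{0}}^{u_{0}+2K}I_{j}\,\dd u=a_{j}K+c_{j}E .
\label{LKE}
\end{equation}
This classical reduction settles the question of the base point. The
integral of Ref.~\cite{ES} runs from $u_{0}$ to $u_{0}+K$, which is half
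of ${\cal C}$. Its additional term has the form $Z(u_{0}+K)-Z(u_{0})$,
where $Z$ is the $2K$-periodic part of a primitive. The other half of
${\cal C}$ cancels it, and no equation for $u_{0}$ is needed at any order.

What Eq.~(\ref{usual}) really misses comes from the other period. Let
${\cal P}_{0}$ be the part of ${\cal P}$ where $\sigma\leq\frac12$ and
$\tau\geq\frac23$, i.e.
\begin{equation}
\max(|x_{0}|,x_{1})\leq\frac{x_{2}}{2}.
\label{inner}
\end{equation}
On ${\cal P}_{0}$ we define the real numbers
\begin{equation}
\eta_{j}=-\frac{1}{2\pi i}\oint_{|z|=3x_{2}/4}QY_{2j}\,\dd z
=h^{2j-1}g_{j},\qquad
g_{j}=-\frac{1}{2\pi}\oint_{|t|=3/4}y_{2j}\frac{\dd t}{t}.
\label{eta}
\end{equation}
The circle is run anticlockwise, and $Q$ is the branch which is
single-valued on it and positive at $z=3x_{2}/4$. Since the circle
corresponds to the period $2iK'$, no new coefficients are required:
\begin{equation}
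\eta_{j}=-\frac1\pi\bigl[a_{j}K'+c_{j}(K'-E')\bigr],\qquad j\geq1 .
\label{etaKE}
\end{equation}
For example, the partial fractions of Ref.~\cite{ES} yield
\begin{equation}
a_{1}=\frac{F_{1}+F_{2}}{12d^{3}m\alpha^{2}},\qquad
c_{1}=\frac{1}{12d^{3}m\alpha^{2}}
\left[\frac{F_{3}-F_{2}}{1-m}-F_{1}\right],
\end{equation}
where
\[
F_{1}=1+m,\quad F_{2}=\frac{(1-\alpha^{2})(1-2m)}{1-m},\quad
F_{3}=\frac{m(m-2)(\alpha^{2}-m)}{1-m}.
\]
For $j=0$, the circle shrinks to the principal value of
$\pi^{-1}\int_{x_{0}}^{x_{1}}\sqrt U\,\dd z/z$, which gives
\begin{equation}
\eta_{0}=\frac{2}{\pi d}\left\{\frac{Ad^{2}}{3}E'-\frac{Ax_{2}+2B}{3}K'
+x_{1}x_{2}\left[\Pi\Bigl(-\frac{x_{0}}{d^{2}},1-m\Bigr)-K'\right]\right\},
\end{equation}
$\Pi$ being the complete elliptic integral of third kind.

We next need Stirling's formula, in the form
\begin{equation}
\log\Gamma\Bigl(w+\frac12\Bigr)=w\log w-w+\frac12\log2\pi
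+\sum_{k=1}^{N}b_{k}w^{1-2k}+{\cal R}_{N}(w).
\label{stir}
\end{equation}
Here $b_{k}={\rm B}_{2k}(\frac12)/[2k(2k-1)]$, with ${\rm B}_{2k}$ the
Bernoulli polynomials, so that $b_{1}=-\frac1{24}$ and
$b_{2}=\frac{7}{2880}$. The bounds in Sec.~5.11(ii) of Ref.~\cite{DLMF},
together with the duplication formula, imply
\begin{equation}
|b_{k}|\leq(2k)^{2k},\qquad
|{\cal R}_{N}(w)|\leq\left[\frac{C(N+1)}{|w|}\right]^{2N+1}
\quad(\re w>0).
\label{stirb}
\end{equation}
We insert the formal series $w=\lambda+i\sum_{j}\xi^{j}\eta_{j}$ into the
Stirling series, and define $S_{j}$ by collecting powers of the real
variable $\xi$:
\begin{equation}
\sum_{j\geq0}\xi^{j}S_{j}
=\im\Bigl[w\log w-w+\sum_{k\geq1}b_{k}\xi^{k}w^{1-2k}\Bigr].
\label{Sj}
\end{equation}
With $w_{0}=\lambda+i\eta_{0}$, the first two terms are
\[
S_{0}=\im(w_{0}\log w_{0}-w_{0}),\qquad
S_{1}=\eta_{1}\log|w_{0}|+\frac{\eta_{0}}{24|w_{0}|^{2}} .
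\]
The correction to the quantization condition is
\begin{equation}
\Delta_{N}=\im\log\Gamma\Bigl(l+1+i\sum_{j=0}^{N}\eta_{j}\Bigr)
-\sum_{j=0}^{N}S_{j}
\label{Delta}
\end{equation}
if (\ref{inner}) holds, and $\Delta_{N}=0$ otherwise. Our main result can
now be stated.

\medskip\noindent
{\it There exists an absolute constant $C$ with the following property.
For all $B\geq0$, $l\geq0$ and integers $s,N\geq0$ such that
$n=s+l+1\geq C(N+1)$, one has at the exact eigenvalue $A=A_{s}$}
\begin{equation}
\left|\sum_{j=0}^{N}L^{(2j+1)}+\Delta_{N}-\Bigl(s+\frac12\Bigr)\pi\right|
\leq\left[\frac{C(N+1)}{n}\right]^{2N+1}\log n .
\label{main}
\end{equation}
{\it In particular, for $n\geq eC$ and $N+1=\lfloor n/(eC)\rfloor$, the
error is ${\rm O}(e^{-cn})$ with $c>0$, uniformly in $B$, $l$ and $s$.}

\section{An exact quantization condition}
\label{sect:4}

Hereafter $C$ and $c$ denote positive constants which may change from line
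to line but never depend on $N$ or $h$. We set $M=2N+2$, and write
${\rm O}(\varepsilon)$ for any quantity bounded by $(CMh)^{M}$ on the
interval
\begin{equation}
0<h\leq\min(2\mu,c/M).
\label{range}
\end{equation}

By Eq.~(\ref{pos}) and Appendix~\ref{app:A}, $\phi$ has no zeros on
$\gamma$, and the integral
\begin{equation}
F=\int_{\gamma}(y-p-hy_{1})\frac{\dd t}{t}
\label{F}
\end{equation}
converges and is continuous for $(\sigma,\tau)\in{\cal P}$, $0<h\leq2\mu$.
We define the exact phase
\begin{equation}
\Theta=L^{(1)}-h^{-1}\im F .
\end{equation}
As is customary in the complex WKB method \cite{DM}, it is computed on a
path that avoids the turning points.

Suppose that $A=A_{s}$. Then $\phi$ is the recessive solution at
$+\infty$, whose Liouville--Green form holds in every closed subsector of
$|\arg z|<\pi$ \cite{Olver}:
\[
\phi\sim Jz^{-3/4}e^{-\Xi},\qquad \Xi=\tfrac23z^{3/2}-Az^{1/2},
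\]
with $J$ real and non-zero. We continue $\arg\phi$ from its value $0$ at
small positive $z$. At infinity on $\gamma$ we have, for some integer $k$,
\begin{equation}
\arg\phi=-\tfrac34\arg z-\im\Xi-k\pi+{\rm o}(1).
\label{arg1}
\end{equation}
On the other hand, since $y_{1}=-\frac12\theta\log p$, Eq.~(\ref{F}) gives
\begin{equation}
\arg\phi=\im G-\tfrac12\arg p+h^{-1}\im F+{\rm o}(1),
\label{arg2}
\end{equation}
where $G=\lambda\log t+h^{-1}\int_{0}^{t}(p-\mu)\dd t/t$. At infinity in
the upper half-plane, $\arg p\to\frac32\arg z-\pi$ and $G+\Xi$ tends to a
constant. The imaginary part of this constant is $-L^{(1)}$, as one sees
on the half-line $t>1$. Comparison of Eqs.~(\ref{arg1}) and (\ref{arg2})
yields $\Theta=(k+\frac12)\pi$.

The eigenvalue $A_{s}$ is continuous in $(B,l)$, by the min-max principle
and Hardy's inequality. Hence $k$ is independent of $(B,l)$ and can be
computed at $B=l=0$. There $\psi$ is proportional to ${\rm Ai}(z-A_{s})$,
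which has $s$ positive zeros and no non-real ones. We may then continue
$\arg\phi$ along the positive half-line, losing $\pi$ above each zero, and
along a large arc. This gives $k=s$. Therefore, for every bound state,
\begin{equation}
\Theta=\left(s+\frac12\right)\pi .
\label{exact}
\end{equation}

Suppose now that $\mu\geq\mu_{0}>0$. Appendix~\ref{app:A} shows that $y$
can be replaced in Eq.~(\ref{F}) by $\sum_{k<M}h^{k}y_{k}$, with error
${\rm O}(\varepsilon)$. By Eq.~(\ref{odd}), the odd terms with $k\geq3$
are derivatives of functions vanishing at both ends of $\gamma$. Thus
Eq.~(\ref{Lray}) yields
\begin{equation}
h\Theta=\sum_{j=0}^{N}\hat L_{j}h^{2j}+{\rm O}(\varepsilon),
\label{plain}
\end{equation}
with constants depending on $\mu_{0}$. The remaining difficulty is the
limit $\mu\to0$, which includes the highly excited states of any given
angular momentum.

\section{The comparison equation}
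\label{sect:5}

Since ${\cal P}$ is compact, it is enough to obtain uniform estimates in a
small neighbourhood of each of its points, and constants may depend on the
point chosen. Let $\nu$ be the order of the zero of $V$ at $t=0$ for this
point. There are three cases:
\[
\nu=0\ \ (\sigma>0),\qquad \nu=1\ \ (\sigma=0,\ \tau<1),\qquad
\nu=2\ \ (\sigma=0,\ \tau=1).
\]
The first is covered by Eq.~(\ref{plain}). In the other two we use
\begin{equation}
h^{2}\Bigl(\zeta\frac{\dd}{\dd\zeta}\Bigr)^{2}W=\widetilde VW,\qquad
\widetilde V=\mu^{2}+2g\zeta-\zeta^{\nu},
\label{model}
\end{equation}
with $g=0$ if $\nu=1$. Its regular solutions are the Bessel function
$W=J_{2\lambda}(2\sqrt\zeta/h)$ for $\nu=1$, and
\[
W=\zeta^{\lambda}e^{i\zeta/h}\,
{}_{1}F_{1}\bigl(\lambda+\tfrac12+ig/h;\,2\lambda+1;\,-2i\zeta/h\bigr)
\]
for $\nu=2$. As $\zeta\to\infty$ on a ray of the upper half-plane, at
fixed real parameters, $W/W_{\infty}$ tends to a positive constant
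(Ref.~\cite{DLMF}, Secs.~10.17 and 13.7), where
\begin{align}
W_{\infty}&=\zeta^{-1/4}
\exp\Bigl(-\frac{2i\sqrt\zeta}{h}+i\pi\lambda+\frac{i\pi}{4}\Bigr)
&&(\nu=1),
\label{W1}\\
W_{\infty}&=\frac{\zeta^{-1/2}(2\zeta/h)^{ig/h}}
{\Gamma(\lambda+\frac12+ig/h)}
\exp\Bigl(-\frac{i\zeta}{h}+\frac{i\pi\lambda}{2}+\frac{i\pi}{4}\Bigr)
&&(\nu=2).
\label{W2}
\end{align}

Appendix~\ref{app:B} provides a fixed point $t_{*}\in\gamma$ with
$|t_{*}|<1$, a change of variable $\zeta=te^{f(t,h)}$ on $|t|<2|t_{*}|$,
and a function $g(h)$. They have the following properties.

\smallskip\noindent
(a) $f$ and $g$ are holomorphic and even in $h$ for $|h|\leq c/M$, and
real for real arguments. Moreover, $f$ is bounded,
$|\theta f|\leq\frac12$, $|f(t)-f(0)|\leq\frac15$, and $|g|$ is as small
as we please.

\smallskip\noindent
(b) The function $\widetilde\phi=(1+\theta f)^{-1/2}W(\zeta)$ obeys
\begin{equation}
h^{2}\theta^{2}\widetilde\phi=(V+D)\widetilde\phi,\qquad
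|D|\leq|t|\,h^{2}(CMh)^{2M}.
\label{D}
\end{equation}

\noindent
(c) For real $h$, the ray through $\zeta_{*}=\zeta(t_{*})$ lies in the
upper half-plane, and $\re\widetilde V\geq\mu^{2}/2$ on it.

\smallskip
Let us call a function of $h$ {\it tame} if it is the sum of an arbitrary
polynomial of degree at most one and of a function holomorphic and bounded
by $C$ for $|h|\leq c/M$. The imaginary part of a tame function, taken for
real $h$, is tame. By Cauchy's inequalities, a tame function differs from
its Taylor polynomial of degree $M-1$ by ${\rm O}(\varepsilon)$. We write
$X\simeq Y$ if $X-Y$ is a tame function plus ${\rm O}(\varepsilon)$.

First, we split the integral (\ref{F}) at $t_{*}$. The inner part differs
from $h\log\phi(t_{*})$ by a polynomial of degree one in $h$. By
Eq.~(\ref{outer}), the outer part equals
$\sum_{k=2}^{M}h^{k}\int_{t_{*}}^{\infty}y_{k}\dd t/t+{\rm O}(\varepsilon)$,
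and this sum is tame by Eq.~(\ref{gev}). Hence
\begin{equation}
h\Theta\simeq-h\arg\phi(t_{*}).
\label{step1}
\end{equation}

Second, we compare $\phi$ with $\widetilde\phi$. For $c$ small enough,
Eqs.~(\ref{range}) and (\ref{D}) give $|D|\leq h^{2}/8\leq\mu^{2}/2$. Thus
Eq.~(\ref{apriori}) applies both to $y$ and to
$\widetilde y=h\theta\widetilde\phi/\widetilde\phi$ on the segment from
$0$ to $t_{*}$. The difference $\delta=y-\widetilde y$ vanishes at the
origin and obeys $h\theta\delta+(y+\widetilde y)\delta=-D$. With
$x=\log|t|$, this implies $h\,\dd|\delta|/\dd x+\mu|\delta|\leq|D|$. Since
$\mu\geq h/2$, we find
\begin{equation}
h\,|\arg\phi(t_{*})-\arg\widetilde\phi(t_{*})|
\leq\int|\delta|\,\dd x\leq\frac1\mu\int|D|\,\dd x={\rm O}(\varepsilon).
\label{step2}
\end{equation}

Third, let $v=h\zeta W'/W$, and let $v_{k}$ be the coefficients
(\ref{rec}) for $\widetilde V$. Since $\mu$ and $|g|$ are small,
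$\widetilde V$ satisfies (\ref{slow}) and $|\widetilde V|\geq c|\zeta|$
for all $|\zeta|\geq|\zeta_{*}|/2$, also when $h$ is complex. By (c),
Eq.~(\ref{outer}) applies to $v$. Up to a multiple of $2\pi h$, we obtain
\begin{equation}
h\arg\frac{W(\zeta_{*})}{W_{\infty}(\zeta_{*})}
=-\im\int_{\zeta_{*}}^{\infty}\Bigl[\sum_{k=0}^{M}h^{k}v_{k}
-h\zeta\frac{W_{\infty}'}{W_{\infty}}\Bigr]\frac{\dd\zeta}{\zeta}
+{\rm O}(\varepsilon).
\label{step3}
\end{equation}
The subtracted term is $-i\sqrt\zeta-h/4$ for $\nu=1$ and
$-i\zeta+ig-h/2$ for $\nu=2$. In both cases it is exactly the part of
$v_{0}+hv_{1}$ that does not decay at infinity. By (a) and
Eq.~(\ref{gev}), the integral is therefore tame.

We finally combine Eqs.~(\ref{step1})--(\ref{step3}) with
Eqs.~(\ref{W1}) and (\ref{W2}), recalling that $h\lambda=\mu$. The branches
of the arguments contribute $2\pi kh$, with $k$ an integer. All explicit
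terms are continuous on the interval (\ref{range}), and the error is
smaller than $h$ if $c$ is small. Hence $k$ is constant, and $2\pi kh$ is
tame. The result is
\begin{equation}
h\Theta\simeq0\quad(\nu=1),\qquad
h\Theta\simeq{\cal G}(h,g(h))\quad(\nu=2),
\label{key}
\end{equation}
where
\begin{equation}
{\cal G}(h,g)=h\,\im\log\Gamma\Bigl(\frac12+\frac{\mu+ig}{h}\Bigr)+g\log h .
\end{equation}

\section{The error term}
\label{sect:6}

It remains to identify $g(h)$ and the tame functions in Eq.~(\ref{key}).
With $\omega=\mu+ig$, Eq.~(\ref{stir}) gives
\begin{equation}
{\cal G}(h,g)=\im\Bigl[\omega\log\omega-\omega
+\sum_{k=1}^{N}b_{k}h^{2k}\omega^{1-2k}+h{\cal R}_{N}(\omega/h)\Bigr].
\label{Gexp}
\end{equation}
Let $g^{[N]}=\sum_{j\leq N}g_{j}h^{2j}$. For $j\leq N$, let $\hat S_{j}$ be
the coefficient of $h^{2j}$ in Eq.~(\ref{Gexp}) when $g=g^{[N]}$ and the
last term is omitted. Equation (\ref{Sj}) yields
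$S_{j}=h^{2j-1}(\hat S_{j}-g_{j}\log h)$, and hence on ${\cal P}_{0}$
\begin{equation}
h\Delta_{N}={\cal G}(h,g^{[N]})-\sum_{j=0}^{N}\hat S_{j}h^{2j}.
\label{hDelta}
\end{equation}

Consider first $\nu=2$, taking the neighbourhood inside ${\cal P}_{0}$. On
the circle $|t|=|t_{*}|$, the formal power series in $h$
\[
(1+\theta f)\sum_{k}h^{k}v_{k}(\zeta)-\frac h2\,\theta\log(1+\theta f)
\]
has leading term $p$ and solves Eq.~(\ref{ric}) with $V$ replaced by
$V+D$. It agrees therefore with $\sum_{k}h^{k}y_{k}$ modulo $h^{2M+2}$. We
integrate both series against $\dd t/t$. The logarithmic term gives zero,
and the $\zeta$-contour can be expanded to infinity, where
$\sum_{k}h^{k}v_{k}=-i\zeta+ig-h/2+{\rm O}(1/\zeta)$ order by order. The
integral is thus $2\pi i(ig-h/2)$. Its even part shows, by
Eq.~(\ref{eta}), that $g^{[N]}$ is the Taylor polynomial of $g(h)$ of
degree $M-1$. By (a),
\begin{equation}
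g(h)=g^{[N]}+{\rm O}(\varepsilon).
\label{gN}
\end{equation}

Let $T$ be the tame function in Eq.~(\ref{key}). Its Taylor coefficients
can be found by letting $h\to0$ at {\it fixed} $(\sigma,\tau)$ with
$\mu>0$, and no uniformity is needed for this. In this limit
Eq.~(\ref{plain}) holds, while Eqs.~(\ref{stirb}), (\ref{Gexp}) and
(\ref{gN}) give
${\cal G}(h,g(h))=\sum_{j\leq N}\hat S_{j}h^{2j}+{\rm O}(h^{M})$. The
Taylor polynomial of $T$ is therefore
$\sum_{j\leq N}(\hat L_{j}-\hat S_{j})h^{2j}$. Since $T$ is tame, we
obtain, now uniformly,
\begin{equation}
h\Theta={\cal G}(h,g(h))+\sum_{j=0}^{N}(\hat L_{j}-\hat S_{j})h^{2j}
+{\rm O}(\varepsilon).
\end{equation}
Moreover, $\partial{\cal G}/\partial g=\log|\omega|+{\rm O}(1)$ and
$h/2\leq|\omega|\leq C$. Replacing $g(h)$ by $g^{[N]}$ thus costs
${\rm O}(\varepsilon)\log(1/h)$, and Eq.~(\ref{hDelta}) leads to
\begin{equation}
\Bigl|h\Theta-\sum_{j=0}^{N}\hat L_{j}h^{2j}-h\Delta_{N}\Bigr|
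\leq(CMh)^{M}\log\frac1h .
\label{hform}
\end{equation}

For $\nu=1$, the same identification of Taylor coefficients shows that
Eq.~(\ref{plain}) holds uniformly, as it does for $\nu=0$. To obtain
Eq.~(\ref{hform}) in these two cases, we check that
$h\Delta_{N}={\rm O}(\varepsilon)$. Since ${\cal P}_{0}$ is closed, we may
assume that it contains the chosen point. Then $\omega_{0}=\mu+ig_{0}$ is
bounded away from zero nearby. This is clear for $\nu=0$. For $\nu=1$ it
follows by continuity, because at $\sigma=0$
\[
|g_{0}|=\frac1\pi\int_{1-1/\tau}^{0}\sqrt V\,\frac{\dd t}{|t|}>0 .
\]
Equation (\ref{gev}) on the circle $|t|=\frac34$ gives
$|g_{j}|\leq(Cj)^{2j}$ for $j\geq1$, so that
$|g^{[N]}-g_{0}|\leq|\omega_{0}|/2$ for $|h|\leq c/M$. By
Eq.~(\ref{stirb}), the last term of Eq.~(\ref{Gexp}) is then
${\rm O}(\varepsilon)$ and the sum of the others is tame. Equation
(\ref{hDelta}) subtracts precisely its Taylor polynomial, which proves the
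assertion.

By compactness, Eq.~(\ref{hform}) holds on the whole of ${\cal P}$, in the
range (\ref{range}), with absolute constants. We still have to relate $h$
to $n$. For small $h$, Eq.~(\ref{hform}) with $N=0$ gives
$|h\Theta|\leq C$, because $\hat L_{0}\leq2$ and $\Delta_{0}$ is either
zero or the bounded quantity $\im{\cal R}_{0}(w_{0})$. For
$c\leq h\leq2\mu$ the same bound follows from the continuity of $F$ on a
compact set. By Eq.~(\ref{exact}), every bound state satisfies therefore
\[
n=\frac{\Theta}{\pi}+\frac{\mu}{h}\leq\frac Ch .
\]
Hence $n\geq C(N+1)$, with $C$ large enough, implies (\ref{range}). We
divide Eq.~(\ref{hform}) by $h$, use $M\leq2^{M-1}$, and note that
$h^{M-1}\log(1/h)$ increases for $h<1/e$. Together with
Eq.~(\ref{exact}), this proves Eq.~(\ref{main}).

\section{Highly excited states}
\label{sect:7}

We now show that $\Delta_{N}$ cannot be dispensed with. Let $l$ and $N$ be
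fixed, and let $A\to\infty$ with $B/\sqrt A$ bounded. Then $x_{0}$ and
$x_{1}$ are ${\rm O}(A^{-1/2})$, while $h\sim A^{-3/2}$ and
$L^{(1)}\sim\frac23A^{3/2}$. On the circle in Eq.~(\ref{eta}) one has
\[
Q=\sqrt{A-z}\left[1+\frac{B}{2z(A-z)}+{\rm O}(A^{-3})\right],
\]
so that $\eta_{0}=-B/(2\sqrt A)+{\rm O}(A^{-3/2})$. For $j\geq1$,
$\eta_{j}={\rm O}(A^{-3/2})$. The correction $\Delta_{N}$ is a smooth
function of $\eta_{0},\dots,\eta_{N}$, and equals
$\im{\cal R}_{N}(w_{0})$ when $\eta_{1},\dots,\eta_{N}$ vanish. Equations
(\ref{exact}) and (\ref{hform}) give therefore $A_{s}\sim(3\pi s/2)^{2/3}$
and, at $A=A_{s}$,
\begin{equation}
\sum_{j=0}^{N}L^{(2j+1)}-\Bigl(s+\frac12\Bigr)\pi
=\im{\cal R}_{N}\Bigl(\lambda+\frac{iB}{2\sqrt{A_{s}}}\Bigr)
+{\rm O}\Bigl(\frac{\log s}{s}\Bigr).
\label{defect}
\end{equation}
This is the error term of Eq.~(\ref{usual}). Its size is governed by
\begin{equation}
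{\cal R}_{N}'(\lambda)=\frac{2(-1)^{N}}{\lambda^{2N}}\int_{0}^{\infty}
\frac{u^{2N+1}\,\dd u}{(u^{2}+\lambda^{2})(e^{2\pi u}+1)}\neq0 .
\label{rN}
\end{equation}
For $N=0$ this formula follows from Eq.~(5.9.15) of Ref.~\cite{DLMF} and
the duplication formula. The other cases follow on expanding
$(u^{2}+\lambda^{2})^{-1}$ in a finite geometric series.

In particular, $\im{\cal R}_{N}(\lambda+i\kappa)\neq0$ for small
$\kappa>0$. Since $A_{s}$ decreases continuously with $B$, we can solve
$B=2\kappa\sqrt{A_{s}}$ for each $s$, and $A_{s}\to\infty$ along this
sequence. The right-hand side of Eq.~(\ref{defect}) then has a
non-vanishing limit. Thus, at any fixed order, {\it the error of the usual
condition does not tend to zero uniformly in $B$}.

Let us now fix $B$ as well, and pass from phases to energies. One has
$\partial_{A}L^{(1)}=\frac12\int_{x_{1}}^{x_{2}}\dd z/Q\sim\sqrt A$. For
$j\geq1$, the form $QY_{2j}\dd z$ is $U^{1/2-j}\dd z/z$ times a polynomial
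in the ratios $\theta^{i}U/U$, which are bounded on $\gamma$ and on the
circle. Its $A$-derivative is therefore bounded by a constant times
$|z|\,|U|^{-j-1/2}|\dd z|$. Since $|U|\geq c(\lambda^{2}+A|z|^{2})$ on both
paths, $\partial_{A}L^{(2j+1)}$ and $\partial_{A}\eta_{j}$ are
${\rm O}(1/A)$. The same is true of
$\partial_{A}\eta_{0}=-(4\pi i)^{-1}\oint\dd z/Q$, by the above expansion
of $Q$.

The left-hand side of Eq.~(\ref{usual}), with or without $\Delta_{N}$, has
thus a derivative asymptotic to $\sqrt A$. For large $s$ there is a unique
large root in each case. We call it $A_{s}^{(N)}$ for the usual condition
and $\widetilde A_{s}^{(N)}$ for the corrected one. The mean value
theorem, with Eqs.~(\ref{defect}) and (\ref{main}), yields
\begin{align}
A_{s}-A_{s}^{(N)}&\sim\frac B2\,{\cal R}_{N}'(\lambda)
\Bigl(\frac{3\pi s}{2}\Bigr)^{-2/3} &&(B>0),
\label{old}\\
A_{s}-\widetilde A_{s}^{(N)}&={\rm O}\bigl(s^{-2N-4/3}\log s\bigr)
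&&(B\geq0).
\label{new}
\end{align}
The corrected condition of first order is therefore eventually more
accurate than the usual condition of any given order. The error
(\ref{old}) grows with $B$ and decreases with $l$, which are the trends
observed numerically in Ref.~\cite{ES}. For $S$ waves, $\gamma_{E}$ being
Euler's constant, the coefficients at $\lambda=\frac12$ are
\[
{\cal R}_{0}'=\log2-\gamma_{E}\approx0.116,\quad
{\cal R}_{1}'={\cal R}_{0}'-\tfrac16\approx-0.051,\quad
{\cal R}_{2}'={\cal R}_{1}'+\tfrac7{60}\approx0.066 .
\]
By Eq.~(\ref{rN}) and the Cauchy--Schwarz inequality, $|{\cal R}_{N}'|$ is
logarithmically convex in $N$. Hence, for highly excited $S$ waves with
$B>0$, the third order is the best that Eq.~(\ref{usual}) can offer.

An exactly solvable case provides a check of signs and coefficients. For
$B=0$, up to terms ${\rm o}(A^{-3/2})$, one finds
$\eta_{0}+\eta_{1}=l(l+1)/(4A^{3/2})$ and
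\begin{align*}
L^{(1)}-S_{0}&=\frac23A^{3/2}-\frac{\pi\lambda}{2}
-\frac{\lambda^{2}}{4A^{3/2}}\Bigl[\log(8A^{3/2})-\frac32\Bigr],\\
L^{(3)}-S_{1}&=\frac{1}{A^{3/2}}
\Bigl[\frac1{16}\log(8A^{3/2})-\frac{19}{96}\Bigr].
\end{align*}
At $l=0$ the logarithms cancel, and the corrected condition becomes
$\frac23A^{3/2}-\frac5{48}A^{-3/2}=(s+\frac34)\pi$. This agrees with the
known expansion of the zeros of the Airy function \cite{DLMF}.

\section{Concluding remarks}
\label{sect:8}

The contributions of this paper can be summarized as follows.

\vskip 0.3cm\noindent
(i) The quantization condition with the correction (\ref{Delta}) has been
proved at all orders, with the remainder (\ref{main}). A single estimate
covers the linear regime, the Coulomb regime and the transition between
them, for all angular momenta, and it yields exponential accuracy in $n$.
By Eqs.~(\ref{LKE}) and (\ref{etaKE}), the correction uses the same
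coefficients as the usual condition, and no base point has to be chosen.

\vskip 0.3cm\noindent
(ii) The error term left open in Ref.~\cite{ES} has been found: it is
$\Delta_{N}$, up to the remainder (\ref{main}). It prevents the usual
condition from improving on the rate $s^{-2/3}$ at any fixed order when
$B>0$, whereas the corrected condition achieves $s^{-2N-4/3}\log s$.

\vskip 0.3cm
The constant $C$ comes from a compactness argument and has not been
evaluated. Thus, although Eq.~(\ref{exact}) holds for every bound state,
Eq.~(\ref{main}) does not certify a given number of digits for the lowest
charmonium levels. It would be useful to make $C$ explicit, and to treat
the logarithmic corrections to the potential discussed in Ref.~\cite{ES},
for which our holomorphic change of variable is not available.

\appendix

\section{Estimates along a ray}
\label{app:A}

Here $V$ may be the original potential or a comparison potential. On a ray
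from the origin we set $x=\log|t|$, so that $\theta=\dd/\dd x$.

Suppose first that, at a point $t$ where $V(t)\neq0$,
\begin{equation}
|V(te^{\xi})-V(t)|\leq\tfrac12|V(t)|\qquad\mbox{for complex }|\xi|\leq c_{0}.
\label{slow}
\end{equation}
Fix $k\geq1$, set $P=|p(t)|$, and iterate
\[
y^{(0)}=p,\qquad y^{(i+1)}=p\,\bigl(1-h\theta y^{(i)}/V\bigr)^{1/2}
\]
$k$ times, on $\xi$-discs whose radius decreases by $c_{0}/(2k)$ at each
step. If $|y^{(i)}|\leq2P$, Cauchy's inequality gives
$|h\theta y^{(i)}/V|\leq\frac12$ on the next disc for complex
$|h|\leq c_{0}P/(16k)$, and hence $|y^{(i+1)}|\leq2P$. The coefficient of
$h^{k}$ in $y^{(k)}$ is $y_{k}$. Therefore
\begin{equation}
|y_{k}|\leq|p|\,(Ck/|p|)^{k}.
\label{gev}
\end{equation}
On $\gamma$, each real linear factor $a+bt$ of the potential
(\ref{scaled}) obeys $|a+bt|\geq\max(|a|,|bt|)/\sqrt2$. Thus (\ref{slow})
holds on $\gamma$, and $|V|\geq c|t|$ there outside any fixed disc about
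the origin, uniformly on ${\cal P}$.

Suppose next that $V(0)=\mu^{2}$ and $\re V\geq\mu^{2}/4$ on an initial
segment of the ray. Equation (\ref{ric}) gives
\[
h\frac{\dd\re y}{\dd x}\geq\frac{\mu^{2}}{4}-(\re y)^{2},\qquad
h\frac{\dd|y|}{\dd x}\leq|V|-|y|\re y .
\]
Since $y(0)=\mu$, comparison yields on this segment
\begin{equation}
\re y\geq\frac\mu2,\qquad |y|\leq\frac2\mu\sup|V| .
\label{apriori}
\end{equation}
In particular $y$ cannot blow up, i.e. $\phi$ has no zeros.

Assume now that $\re V\geq\mu^{2}/4$ on the whole ray, that $|V|\leq C$
for $|t|\leq r$, and that (\ref{slow}) and $|V|\geq c|t|$ hold for
$|t|\geq r/2$. Let $\bar y=\sum_{k\leq M}h^{k}y_{k}$, with $M\geq2$. For
$|t|\geq r/2$ and $h$ in the range (\ref{range}), Eq.~(\ref{gev}) gives
$|\bar y-p|\leq|p|/5$. Since $|\arg p|\leq\pi/4$, it follows that
$\re\bar y\geq|p|/2\geq c_{1}>0$. By Eq.~(\ref{rec}), the defect
${\cal E}=h\theta\bar y+\bar y^{2}-V$ is
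\[
{\cal E}=-2h^{M+1}p\,y_{M+1}
+\sum_{i,j\leq M,\ i+j\geq M+2}h^{i+j}y_{i}y_{j},
\]
so that $|{\cal E}|\leq(CMh)^{M+1}|t|^{-1/2}$. The difference
$\delta=y-\bar y$ obeys $h\theta\delta+(y+\bar y)\delta=-{\cal E}$, whence
\begin{equation}
h\frac{\dd|\delta|}{\dd x}+c_{1}|\delta|\leq|{\cal E}| .
\label{gron}
\end{equation}
At $|t|=r/2$ we have $|\delta|\leq C/h$, by Eq.~(\ref{apriori}). We solve
(\ref{gron}) from this point and integrate over $|t|\geq r$. The initial
value contributes at most $C2^{-c_{1}/h}$, and the source at most
$c_{1}^{-1}\int|{\cal E}|\dd x$. Since $e^{-a}\leq(k/a)^{k}$ for $a,k>0$,
we obtain
\begin{equation}
\int_{|t|\geq r}\Bigl|y-\sum_{k=0}^{M}h^{k}y_{k}\Bigr|\,\dd x
\leq(CMh)^{M+1}.
\label{outer}
\end{equation}

Two variants are used in Sec.~\ref{sect:4} for the potential
(\ref{scaled}). First, the argument requires only that $Mh/|p|$ be small.
With $M=2$ and $r$ large it applies therefore to every $h\leq2\mu$, and
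(\ref{gron}) shows that the integrand of $F$ is ${\rm O}(|t|^{-1/2})$ at
infinity. It is ${\rm O}(|t|)$ at the origin, and both bounds are locally
uniform in $(\sigma,\tau,h)$. Hence $F$ exists and is continuous.

Second, if $\mu\geq\mu_{0}$, then $|p|\geq\mu_{0}$ on all of $\gamma$, and
(\ref{slow}) holds also on a fixed disc about the origin. Since
$y_{k}(0)=0$, Schwarz's lemma gives $|y_{k}|\leq|t|(Ck)^{k}$ and
$|{\cal E}|\leq|t|(CMh)^{M+1}$ on this disc. We can then integrate
(\ref{gron}) from the origin, where $\delta=0$, and Eq.~(\ref{outer})
holds with $r=0$. Moreover,
$h^{M}\int_{\gamma}|y_{M}|\dd x={\rm O}(\varepsilon)$.

\section{Construction of the change of variable}
\label{app:B}

If $\zeta=te^{f}$ and $W$ solves Eq.~(\ref{model}), Liouville's
transformation shows that $(1+\theta f)^{-1/2}W(\zeta)$ solves an equation
of the form (\ref{scaled}) with potential $\Psi-\frac12h^{2}{\cal S}[f]$,
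where
\begin{align*}
\Psi(f,g,\mu^{2})&=(1+\theta f)^{2}(\mu^{2}+2g\zeta-\zeta^{\nu}),\\
{\cal S}[f]&=\frac{\theta^{3}f}{1+\theta f}
-\frac32\Bigl(\frac{\theta^{2}f}{1+\theta f}\Bigr)^{2}.
\end{align*}
Let $V_{0}$ be the potential at the chosen point of ${\cal P}$. The
equation $\Psi(f_{0},0,0)=V_{0}$ is solved by
\[
\zeta_{0}=te^{f_{0}}
=\Bigl[\frac\nu2\int_{0}^{t}\sqrt{-V_{0}}\,\frac{\dd t}{t}\Bigr]^{2/\nu}.
\]
For $\nu=2$ one has $V_{0}=-t^{2}(1-t)$ and $f_{0}=-t/4+{\rm O}(t^{2})$. We
fix $r_{0}<1$ so small that, for $|t|\leq r_{0}$, $f_{0}$ is holomorphic,
$|\theta f_{0}|\leq\frac14$, $|f_{0}-f_{0}(0)|\leq\frac1{10}$ and, if
$\nu=2$, $|f_{0}'+\frac14|\leq\frac1{16}$. We take $|t_{*}|=r_{0}/4$.

On a disc of radius $r\in[r_{0}/2,r_{0}]$, we give $f$ the norm
$\sup|f|+\sup|f'|$. Then $\Psi$ is a holomorphic map into the Banach space
of bounded holomorphic functions, the variable $g$ being absent for
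$\nu=1$. Its derivative at $(f_{0},0,0)$ sends $(\dot f,\dot g,\dot a)$ to
\[
(1+\theta f_{0})^{2}(\dot a+2\dot g\zeta_{0})
-2(1+\theta f_{0})\,\zeta_{0}^{\nu/2}\,
\theta\bigl(\zeta_{0}^{\nu/2}\dot f\bigr).
\]
To invert it, one fixes $\dot a$ and $\dot g$ from the first $\nu$ Taylor
coefficients of the given function. The rest, $X={\rm O}(t^{\nu})$,
determines
\[
\dot f=-\frac12\,\zeta_{0}^{-\nu/2}\int_{0}^{t}
\frac{X}{(1+\theta f_{0})\,\zeta_{0}^{\nu/2}}\,\frac{\dd t}{t}.
\]
This formula bounds $\dot f$. The differential equation then bounds
$\theta\dot f$, and the maximum principle bounds $\dot f'$, uniformly in
$r$. By the inverse function theorem, $\Psi$ has a holomorphic local
inverse on a ball about $V_{0}$ whose radius is independent of $r$. Its
values are as close to $(f_{0},0,0)$ as we please if the ball is small. By
uniqueness, it preserves reality and commutes with restriction to smaller
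discs.

We now iterate on shrinking discs, a device familiar from averaging theory
\cite{Neishtadt}:
\begin{align*}
(f^{(0)},g^{(0)},\mu^{2})&=\Psi^{-1}(V),\\
(f^{(i+1)},g^{(i+1)},\mu^{2})
&=\Psi^{-1}\bigl(V+\tfrac12h^{2}{\cal S}[f^{(i)}]\bigr).
\end{align*}
The last component is always $V(0)$, because ${\cal S}[f]$ vanishes at the
origin. The radius starts at $r_{0}$ and decreases by $r_{0}/(2M+2)$ at
each step, so that Cauchy's inequality gives
$|{\cal S}[f^{(i)}]|\leq CM^{2}$ on the next disc. If the neighbourhood in
${\cal P}$ is small and $|h|\leq c/M$, all arguments of $\Psi^{-1}$ remain
in the ball. Thus $f=f^{(M)}$ and $g=g^{(M)}$ have property (a).

By induction, $f^{(i+1)}-f^{(i)}={\rm O}(h^{2i+2})$. The function
\[
D=\tfrac12h^{2}\bigl({\cal S}[f^{(M-1)}]-{\cal S}[f^{(M)}]\bigr)
\]
is therefore bounded by $C$, vanishes at $t=0$, and has a zero of order at
least $2M+2$ at $h=0$. Schwarz's lemma gives
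$|D|\leq C|t|(M|h|/c)^{2M+2}$, which implies (b).

For real $h$ we have $\arg\zeta_{*}=3\pi/4+\im f(t_{*})\in(\pi/2,\pi)$,
and this proves (c) for $\nu=1$. For $\nu=2$ we may assume that all
iterates obey $|f'+\frac14|\leq\frac18$ and $e^{-f(0)}\leq\frac43$. Then
$\im f(t_{*})\leq-|t_{*}|/20$, so that $\re(-\zeta^{2})\geq c_{2}|\zeta|^{2}$
on the ray through $\zeta_{*}$, with $c_{2}>0$ fixed. The coefficient of
$t$ in the last step of the iteration reads
\[
2ge^{f(0)}+2\mu^{2}f'(0)=V'(0)+\tfrac12h^{2}(f^{(M-1)})'(0)\leq0,
\]
whence $g\leq\mu^{2}/2$. Since $\re\zeta<0$ on the ray, we find
\[
\re\widetilde V\geq\mu^{2}-\mu^{2}|\zeta|+c_{2}|\zeta|^{2}
\geq\mu^{2}-\frac{\mu^{4}}{4c_{2}}\geq\frac{\mu^{2}}{2}
\]
for $\mu$ small enough. This completes the proof of (c).

\end{document}
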